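\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}^1}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uB}{\underline{B}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{known}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Random cocycles with a negative determinant]{Random 2D linear cocycles with a negative determinant: failure of the dichotomy}
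\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duarte, Dur\~aes, Graxinha and Klein proved a Bochi-Ma\~n\'e type dichotomy for random two dimensional cocycles with a singular component and nonnegative determinants. They left open the case of arbitrary determinants. We show that the dichotomy is false in that case, already over a Bernoulli shift and with a single component of negative determinant. We also prove a modified dichotomy that holds for all signs. For nonnegative determinants it gives their theorem with the optimal rate of approximation.
\end{abstract}

\maketitle

\section{Introduction and statements}

Let $f$ be a homeomorphism of a compact metric space $X$, with an ergodic probability measure $\mu$ of full support. A continuous map $A\colon X\to\Mat_2(\R)$ generates a linear cocycle, with iterates $A^n(x)=A(f^{n-1}x)\cdots A(x)$. Its first Lyapunov exponent is the almost sure limit
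$$L_1(A)=\lim_{n\to\infty}\frac1n\log\|A^n(x)\|\in[-\infty,\infty).$$
The cocycle is \emph{projectively uniformly hyperbolic} (PUH) if it has a continuous invariant splitting into two lines, one of which dominates the other. At such cocycles $L_1$ is analytic, by a theorem of Ruelle~\cite{Rue}. The Bochi-Ma\~n\'e theorem~\cite{Bo} says that, over an aperiodic base, every other $\SL_2(\R)$-valued cocycle is a $C^0$ limit of cocycles with zero exponent.

Far fewer perturbations are available for \emph{random} cocycles. Here the base is a Bernoulli shift with positive weights, or a primitive Markov shift, on the alphabet $\Ascr=\{1,\dots,k\}$. The cocycle depends only on the zeroth symbol, so it is a tuple $\uA=(A_1,\dots,A_k)\in\Mat_2(\R)^k$. The exponent is continuous at tuples of invertible matrices \cite{BV,MV}; see~\cite{AEV} for higher dimensions and~\cite{DF} for components of constant rank. A singular component makes \emph{null words} possible, that is, admissible products equal to zero. One null word forces $L_1=-\infty$. Morris~\cite{Mo} studied the resulting discontinuities for the lower spectral radius of a pair of matrices. For the Lyapunov exponent the closest earlier result is the following (see also~\cite{DDGK2}).

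\begin{known}[Duarte, Dur\~aes, Graxinha, Klein {\cite[Theorem 1.1]{DDGK}}]
Suppose that $\uA$ has a singular and an invertible component, and that $\det A_i\ge0$ for all $i$. If $\uA$ is not PUH, then it is a limit of tuples with $L_1=-\infty$.
\end{known}

Their proof composes the components with a small rotation. So does the proof of Avila's theorem \cite[Proposition 6]{Yo}, which says that a tuple in $\SL_2(\R)^k$ is either uniformly hyperbolic or a limit of tuples with an elliptic product. The effects of the rotations along a word add up only because the matrices preserve orientation. The extension to all of $\Mat_2(\R)^k$ is left for future work in~\cite{DDGK}, and we know of no later result on it. Our main theorem shows that this extension is false.

\begin{theorem}\label{main}
For every large enough $k$ there is $\uA\in\Mat_2(\R)^k$ with one component of rank one, one of negative determinant and $k-2$ of positive determinant, such that over every Bernoulli shift:
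\begin{enumerate}
\item $\uA$ is not PUH;
\item there is $c>0$ such that $\|B_{i_n}\cdots B_{i_1}\|\ge c^n$ for all words and all $\uB$ in a neighborhood of $\uA$, so that $L_1\ge\log c$ on this neighborhood;
\item $L_1\colon\Mat_2(\R)^k\to[-\infty,\infty)$ is continuous at $\uA$.
\end{enumerate}
\end{theorem}

The same example shows that Avila's theorem needs orientation.

\begin{corollary}\label{ell}
There is a tuple of matrices of determinant $\pm1$ that is not uniformly hyperbolic over the full shift and is not a limit of tuples with an elliptic product.
\end{corollary}

What survives for all signs is a dichotomy in which the sense of the rotation follows the orientation. We prove it with a rate. Let $R_t$ be the rotation by the angle $t$.

\begin{theorem}\label{rate}
Let $\uA\in\Mat_2(\R)^k$ be a Bernoulli or Markov cocycle with nonzero components, at least one of them singular. Let $\kappa\ge1$ be an upper bound for $\|A_i\|\,\|A_i^{-1}\|$ over the invertible ones. If $\uA$ is not PUH, then for every $n\ge k$ there are $|t|\le2\pi k\kappa/n$ and an admissible word $(i_0,\dots,i_{l+1})$ with $l\le n$ such that
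$$A_{i_{l+1}}\,(R_{\epsilon_lt}A_{i_l})\cdots(R_{\epsilon_0t}A_{i_0})=0 .$$
Here $A_{i_1},\dots,A_{i_l}$ are invertible, $\epsilon_0=1$, and $\epsilon_j$ is the sign of $\det(A_{i_j}\cdots A_{i_1})$.
\end{theorem}

If all determinants are nonnegative, then $R_t\uA$ has a null word of length at most $n+2$ for some $t=O(1/n)$. This sharpens the theorem of~\cite{DDGK}, and the order $1/n$ is optimal. Indeed, consider the pair formed by the identity and an orthogonal projection. Its $\delta$-perturbations have no null words shorter than a constant times $1/\delta$.

Some questions remain open. The alphabet in Theorem~\ref{main} is large and we have not estimated it. We do not know whether $L_1$ is analytic at our example. Nor do we know whether the tuples that violate the dichotomy can fill an open set.

\medskip

The paper is organized as follows. Section~\ref{s:rate} proves Theorem~\ref{rate}. The remaining sections build a tuple with a parabolic product that no small perturbation can make elliptic. In Section~\ref{s:cycle} we construct this product and reduce its stability to an upper bound on a weighted sum of translation lengths. Section~\ref{s:rigid} provides a rigid family of rational matrices. In Section~\ref{s:graph} we use it to place matrices on the edges of a graph so that the bound holds for every small perturbation. One step there is von Staudt's classical encoding of arithmetic by incidences, which Kapovich and Millson~\cite{KM} used to prescribe singularities of representation varieties. In Section~\ref{s:fail} we control all the other products and pass from the graph to the full shift.

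\section{A quantitative dichotomy}\label{s:rate}

We use the multi-cone criterion of \cite[Theorem 3.1]{DDGK}, which extends that of~\cite{ABY}, in the following form. Suppose that $M_i\subset\Pp$, $i\in\Ascr$, are nonempty open sets, none of them dense. Suppose that, whenever $i$ may follow $j$, the set $\overline{M_j}$ avoids the kernel of $A_i$ and $A_i\overline{M_j}\subset M_i$. Then $\uA$ is PUH.

\begin{proof}[Proof of Theorem~\ref{rate}]
Identify $\Pp$ with $\R/\pi\Z$. The invertible components act by $\kappa$-Lipschitz maps. Put $\eta=\pi k/n$ and $\delta=\kappa\eta$. A \emph{$\delta$-chain} of length $l$ is an admissible word $(i_0,\dots,i_l)$, in which $A_{i_0}$ alone is singular, together with points
$$x_0=\mathrm{Range}(A_{i_0})+\theta_0,\qquad x_j=A_{i_j}x_{j-1}+\theta_j,\qquad|\theta_j|\le\delta .$$
Let $E_l\subset\Ascr\times\Pp$ be the set of final pairs (symbol, point) of the $\delta$-chains of length at most $l$. These compact sets increase with $l$. An $\eta$-separated subset of $\Ascr\times\Pp$ has at most $n$ points. Hence for some $l\le n$ the open $\eta$-neighborhood $M$ of $E_l$ contains $E_{l+1}$.

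An admissible invertible component maps $\overline M$ into $E_{l+1}\subset M$, and $M$ contains the ranges of the singular components. Suppose that $\overline M$ avoids the kernels along all admissible transitions. Every symbol can be reached from a singular one and leads to a singular one, so the fibers of $M$ are nonempty and not dense. Then $\uA$ is PUH, contrary to the hypothesis.

So some $2\delta$-chain, of a length $l\le n$, ends at the kernel of a component $A_{i_{l+1}}$ that may follow it. Lift the chain to $\R$. There $\epsilon_jx_j$ is an increasing function of $\epsilon_{j-1}x_{j-1}$ and of $\epsilon_j\theta_j$. Thus $x_l$ lies between the two values obtained with $\theta_j=\epsilon_jt$ and $t=\pm2\delta$. The intermediate value theorem gives the required $t$.
\end{proof}

\section{A parabolic cycle}\label{s:cycle}

From now on $\Pp=\R\cup\{\infty\}$ is the boundary of the hyperbolic plane. Invertible matrices act as M\"obius maps. We scale them to determinant $\pm1$ and take them up to sign. A hyperbolic $h\in\PSL_2(\R)$ is represented by the matrix of positive trace. Its translation length is $\ell(h)=2\operatorname{arccosh}(\frac12\tr h)$.

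A \emph{double arc} $Q$ is a union of two disjoint closed arcs. Its complement consists of two \emph{gaps}. Let $\alpha(Q)$ be the distance between the geodesics that span the two arcs, and $\beta(Q)$ the distance between those that span the two gaps. Either number determines $Q$ up to a M\"obius map, and
\begin{equation}\label{ab}
\sinh\frac\alpha2\,\sinh\frac\beta2=1,\qquad\frac{d\beta}{d\alpha}=-\frac1{\sinh(\alpha/2)} .
\end{equation}
So $\beta$ is a convex function of $\alpha$. It exchanges the values $\log4$ and $\log9$.

\begin{definition}
A \emph{stage} consists of two copies of $\Pp$, called input and output, double arcs $Q$ and $Q'$ on them, and some M\"obius maps from the input to the output. Each endpoint of $Q$ is \emph{carried} by one of these maps to an endpoint of $Q'$. We use two kinds of stages.

The \emph{twist} of type $(u,v)$ has $Q=\{1\le|z|\le u\}$ and $Q'=\{|z|\le1\}\cup\{|z|\ge v\}$. Its maps are $T(z)=z/u$, which carries $\pm u$, and $T'(z)=vz$, which carries $\pm1$. Here $\beta(Q)=\log u$ and $\alpha(Q')=\log v$.

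The \emph{shear stage} has $Q=\{|z|\le1\}\cup\{|z|\ge4\}$ and $Q'=\{1\le|z|\le4\}$. Let $(z_1,\dots,z_4)=(-1,1,4,-4)$ and $(z'_1,\dots,z'_4)=(1,4,-4,-1)$. The point $z_i$ is carried to $z_i'$ by the map $S_i\in\PSL_2(\Q)$ given by
$$\frac1{S_i(z)-z_i'}=\frac{|z_i|}{|z_i'|}\Big(\frac1{z-z_i}-c_i\Big),\qquad c_i\in\Q .$$
\end{definition}

We now choose $c_1,c_2,c_3$. Regard $\alpha$ and $\beta$ as functions of the endpoints, and for $\zeta$ near $(z_1,\dots,z_4)$ put
$$\Theta(\zeta)=\alpha(\zeta_1,\dots,\zeta_4)+\beta(S_1\zeta_1,\dots,S_4\zeta_4).$$
Moving $z_i$ into the adjacent gap decreases $\alpha$ at the rate $1/(2|z_i|)$. Moving $z_i'$ into the adjacent gap increases $\beta$ at the rate $1/(2|z_i'|)$. Since $S_i'(z_i)=|z_i'/z_i|$, the point $(z_1,\dots,z_4)$ is critical for $\Theta$.

For $i\le3$ we put the pole $z_i+1/c_i$ of $S_i$ in the gap next to $z_i$. When $|c_i|$ is large, $S_iQ$ lies in $Q'$ and meets $\partial Q'$ only at $z_i'$. Moreover $S_iQ$ is within $1/10$ of $z_i'$, and the preimage of the gaps of $Q'$ is within $1/10$ of $z_i$. As $|c_i|\to\infty$ we have $\partial_i^2\Theta\to+\infty$, because $S_i''(z_i)=2c_iS_i'(z_i)$, while the mixed derivatives stay fixed. We fix $c_1,c_2,c_3$ with the above properties and such that the Hessian of $\Theta$ in $(\zeta_1,\zeta_2,\zeta_3)$ is positive definite. The pole of $S_4$ will be put on the other side, \emph{inside} $Q$.

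\begin{definition}
Let $\rho=4/3$. The \emph{cycle of height $m$} consists of $m$ twists of type $(4,9)$, the \emph{top} twist of type $(4,4)$, $m$ twists of type $(9,4)$, and the shear stage, in this cyclic order. Their \emph{weights} $\lambda_j$ are
$$1,\rho,\dots,\rho^{m-1},\quad\rho^m,\quad\rho^{m-1},\dots,\rho,1,\quad1 .$$
The output of stage $j$ is glued to the input of the next stage by a M\"obius map $\Omega_j$ that matches the double arcs. Such maps exist by~\eqref{ab} and are rational. We let exactly one $\Omega_j$ reverse orientation.

A \emph{word} is a composition of maps of consecutive stages and of the gluing maps between them. Its length is the number of stages it crosses.
\end{definition}

\begin{lemma}\label{thread}
Under the carrying maps and the gluing maps, the endpoints of all the double arcs form one closed orbit, which makes four turns. We call it the \emph{thread}. In the metric $|dz|/|z|$, the derivative along the thread from $z_4$ to a point of stage $j$ has modulus $1/\lambda_j$. The word $W$ that follows the thread from $z_4$ back to $z_4$ has $W'(z_4)=1$.
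\end{lemma}

\begin{proof}
Number the endpoints of each double arc in cyclic order, starting from a left endpoint. A twist induces a transposition. The shear stage and the gluing maps induce even permutations. There are $2m+1$ twists, so one turn induces an odd permutation. It exchanges left and right endpoints, because of the one reversal. Hence it is a $4$-cycle.

In the given metric, each map of a stage has derivative $1$ at the points it carries. Each double arc has endpoints $\pm1,\pm u$ for some $u$. The distance between the two corresponding concentric geodesics has partial derivatives $\pm1/2$. This distance is $\beta$ on the input of a twist and $\alpha$ on its output, and the other way round for the shear stage. Between consecutive twists we have
\begin{equation}\label{weights}
\sinh(\alpha/2)=\lambda_{j+1}/\lambda_j .
\end{equation}
So by~\eqref{ab} every $\Omega_j$ has derivative of modulus $\lambda_j/\lambda_{j+1}$ at the endpoints. Finally, $W$ contains the reversal four times.
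\end{proof}

A \emph{perturbation} of the cycle is a perturbation of the maps of its stages and of its gluing maps. We call it \emph{closing} if the perturbed $W$ sends $z_4$ to itself or into the adjacent gap.

\begin{lemma}\label{M}
Let the pole of $S_4$ lie inside $Q$ and be close enough to $z_4$, independently of $m$. Then every input and every output carries a finite union $M$ of closed arcs, matched by the gluing maps, such that:
\begin{enumerate}
\item[(a)] The maps of a stage send $M$ into $M$. Their images of $M$ are disjoint, and so are their preimages of $\overline{\Pp\setminus M}$.
\item[(b)] The points $0,\infty$ lie outside $M$ on the input of a twist, and in the interior of $M$ on its output.
\item[(c)] A word at least as long as $W$ sends $M$ into the interior of $M$, unless it follows the thread.
\item[(d)] For every small closing perturbation there are sets close to the sets $M$ that the perturbed maps send into one another.
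\end{enumerate}
\end{lemma}

\begin{proof}
List the points of the thread as $x_0=z_4',x_1,\dots$, ending with $z_4$. Let $O_0$ be the closed $\delta$-neighborhood of $x_0$, and let $O_r\ni x_r$ be its images along the thread. The maps used here belong to a finite set that depends neither on $m$ nor on $c_4$. So the logarithm of the distortion on $O_0$ up to time $r$ is at most a constant times $\sum_{r'<r}|O_{r'}|$. By Lemma~\ref{thread}, the sum over $r$ of the moduli of the derivatives from $x_0$ to $x_r$ is bounded independently of $m$. Induction on $r$, as in Schwartz~\cite{Sch}, shows that the distortion is at most $2$ when $\delta$ is small. Thus $|O_r|\le C\delta$, and the last arc contains the $\delta/C$-neighborhood of $z_4$, with $C$ independent of $m$.

Let $N_r$ be the closed part of $O_r$ between $x_r$ and the end that lies in a gap. Define $M$ by removing from the double arcs the interiors of all the $O_r$, and then adding all the $N_r$. A map $T\ne S_4$ of a stage sends $Q$ into $Q'$, and only the endpoints it carries go to $\partial Q'$. Around those endpoints it maps $O_r$ and $N_r$ onto $O_{r+1}$ and $N_{r+1}$. So for small $\delta$ we have $TM\subset M$, and the only points of $M$ sent to $\partial M$ are the carried $x_r$ and the ends of their arcs $O_r$. Fix such a $\delta$, independent of $m$, for which (b) also holds.

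On the input of the shear stage, $M$ omits an open arc of $Q$ that ends at $z_4$ and has length at least $\delta/C$. Let the pole of $S_4$ tend to $z_4$ within this arc. Then $S_4M$ lies in $N_0$ and shrinks to $x_0$, while the preimage of $\Pp\setminus N_0$ shrinks to $z_4$. This gives the invariance in (a). The disjointness is clear for twists. For the shear stage it holds because the sets in question lie near distinct points. Item (c) follows because $S_4$ sends both ends of the last arc $O_r$ into the interior of $M$.

For (d), repeat the definition with the perturbed maps, the same $O_0$, and the perturbed image of $z_4$ in place of $x_0$. The strict inclusions persist. All contacts between boundaries persist by construction, except the one at $x_0$. There the required inclusion is exactly the closing condition.
\end{proof}

Since $S_iz_4\ne z_4'$ for $i\le3$, the trace of $S_iS_4^{-1}$ tends to infinity with $|c_4|$. We fix $c_4$ such that Lemma~\ref{M} holds and these three traces exceed $17/4$. The shear stage is now fixed, while $m$ will be chosen later. As in~\cite{ABY}, define on each input and output the compact sets
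$$K^u=\bigcap_n\bigcup_{|w|=n}wM,\qquad K^s=\bigcap_n\bigcup_{|w|=n}w^{-1}\big(\overline{\Pp\setminus M}\big).$$

\begin{lemma}\label{thin}
The sets $K^u$ and $K^s$ have empty interior.
\end{lemma}

\begin{proof}
Suppose that $K^u$ contains an arc $I$. By the disjointness in Lemma~\ref{M}(a), there is one infinite backward sequence of maps along which all preimages of $I$ lie in $M$. Consider its blocks of twice the length of $W$.

Suppose that infinitely many blocks do not follow the thread. By (c), each of them sends every component of $M$ into the interior of a component. They contract the Hilbert metrics of the components by a uniform factor, and no map expands these metrics. So $I$ is a point.

Otherwise the sequence is eventually a repetition of $W$, and $W^{-n}I'\subset M$ for some arc $I'$ and all $n$. Now $W$ sends $M$ into the last arc $N_r$. So it is parabolic and attracts to $z_4$ from the side of the gap. Hence $W^{-n}$ brings every other point to $z_4$ from the opposite side, which is outside $M$. This is a contradiction. The proof for $K^s$ is the same, with the inverse maps.
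\end{proof}

Given a perturbation, let $\Delta\ell_j$ be the change of $\ell(T^{-1}T')$ in the $j$-th twist. Let $\Psi$ be the linear part of the change of $\beta(S_1z_1,\dots,S_4z_4)$. This is a rational linear form in the perturbation of $(S_1,\dots,S_4)$. It vanishes on a common left multiplication of the $S_i$. It also vanishes on a common right multiplication, because $\alpha$ is invariant and $\Theta$ is critical.

\begin{proposition}\label{crit}
There is $C_0$ with the following property. A small perturbation that moves the $S_i$ by at most $\eps$ is closing, provided that
$$\sum_j\lambda_j\,\Delta\ell_j\le\Psi-C_0\eps^2 .$$
\end{proposition}

\begin{proof}
Follow $z_4$ for four turns along the perturbed thread. It passes through points $\zeta_1,\zeta_2,\zeta_3$ near $z_1,z_2,z_3$, and it ends at a point $\tilde z_4$. It determines perturbed double arcs $Q_j,Q_j'$ in every twist.

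We claim that $\beta(Q_j)+\alpha(Q_j')\le\ell(h)$, where $h=T^{-1}T'$ is close to $z\mapsto uvz$. Let $G$ and $G'$ be the geodesics that span the gaps of $Q_j$, with ends near $\pm u$ and $\pm1$ respectively. Then $\beta(Q_j)=d(G',G)$ and $\alpha(Q_j')=d(G,hG')$. The axis of $h$ crosses $G'$, $G$ and $hG'$ in this order, and its segment between $G'$ and $hG'$ has length $\ell(h)$. This proves the claim. Equality holds before the perturbation.

Multiply by $\lambda_j$ and add. Between consecutive twists we get the convex function $\lambda_j\alpha+\lambda_{j+1}\beta$ of $\alpha$. By \eqref{ab} and~\eqref{weights}, it is minimal at the unperturbed double arc. If $\Theta_0$ denotes the unperturbed critical value of $\Theta$, we obtain
$$\alpha(\zeta_1,\zeta_2,\zeta_3,\tilde z_4)+\beta(S_1\zeta_1,S_2\zeta_2,S_3\zeta_3,S_4z_4)\le\Theta_0+\sum_j\lambda_j\,\Delta\ell_j .$$
On the other hand, Taylor's formula and the positivity of the Hessian give
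$$\alpha(\zeta_1,\zeta_2,\zeta_3,z_4)+\beta(S_1\zeta_1,S_2\zeta_2,S_3\zeta_3,S_4z_4)\ge\Theta_0+\Psi-C_0\eps^2 .$$
So replacing $z_4$ by $\tilde z_4$ does not increase $\alpha$. This is the closing condition.
\end{proof}

\section{A rigid family of matrices}\label{s:rigid}

Let $\Hc\subset\PSL_2(\Q)$ be the set of elements of trace $5/2$. They are diagonalizable over $\Q$. They generate $\PSL_2(\Q)$, since this group is simple. We write $h^\circ=\frac12(h-h^{-1})$ for the traceless part of $h$.

\begin{lemma}\label{factor}
Let $h\in\PSL_2(\Q)$ have trace $\tau>2$, $\tau\ne17/4$. Then $h=\gamma'\gamma''$, where $\gamma',\gamma''\in\Hc$ have no common eigenvector. One can arrange that an arbitrarily large prime divides a denominator of $\gamma''$.
\end{lemma}

\begin{proof}
The product $\left(\begin{smallmatrix}2&1\\0&1/2\end{smallmatrix}\right)\left(\begin{smallmatrix}1/2&0\\\tau-2&2\end{smallmatrix}\right)$ has trace $\tau$, so it is conjugate to $h$ in $\GL_2(\Q)$. A common eigenvector of the factors would force $\tau\in\{2,17/4\}$.

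We may conjugate a factorization by $g=h+nI$ with $n\in\Z$. Infinitely many primes $p$ divide the numerator of some nonzero $\det g$. For large such $p$, the matrix $g$ has rank one modulo $p$. Its kernel is the range of $\operatorname{adj}g$, and it is an eigenline of $h$, which $\gamma''$ does not preserve. So $g\gamma''\operatorname{adj}g\not\equiv0$ modulo $p$, and $p$ divides a denominator of $g\gamma''g^{-1}$.
\end{proof}

\begin{definition}
Let $\Sigma=\Sigma^{-1}\subset\Hc$ and $\Cc\subset\PSL_2(\Q)$ be finite. The \emph{ratio} of a pair $e=(a,a')$ of elements of $\Cc$ is $x_e=a'a^{-1}$. The pair is a \emph{link} if $x_e\in\Sigma$. A \emph{triangle} consists of three pairwise linked elements whose ratios have no common eigenvector. We call $\Cc$ a \emph{cluster} if any two of its elements are joined by a chain of sides of triangles.
\end{definition}

We shall perturb the elements of two clusters independently in $\PSL_2(\R)$. Let $e,e'$ be links with the same unperturbed ratio, in the same cluster or not. Fix a rational eigenbasis of that ratio, and let $D_{e,e'}$ be the off-diagonal part of $x_e-x_{e'}$ in this basis. All $D_{e,e'}$ vanish along the \emph{trivial motions}. These multiply all elements on the left by one matrix, and each cluster on the right by a matrix of its own.

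\begin{proposition}\label{rigid}
There are a set $\Sigma$ and clusters $\Cc_0,\Cc_1$ such that:
\begin{enumerate}
\item[(a)] $\Cc_1$ contains $S_1,\dots,S_4$. None of its elements equals a word $S_{i'}wS_i$ of a cycle of any height.
\item[(b)] $\Cc_0$ contains disjoint pairs $\mathcal T,\mathcal X,\mathcal Y$ whose ratios have traces $17/4$, $5/2$, $74/15$. For each $\gamma\in\Sigma$ it also contains three pairs with ratios in $\Hc$ whose axes have three distinct common perpendiculars with the axis of $\gamma$.
\item[(c)] The common kernel of the differentials $dD_{e,e'}$ is the tangent space to the trivial motions.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{factor}, join $S_4$ to each other $S_i$ by two steps with ratios in $\Hc$, and complete each step to a triangle. This defines $\Cc_1$. The words of all the cycles are products of finitely many fixed rational maps. So we can give each added element a prime in a denominator that occurs in no word. Also $S_{i'}wS_i\ne S_{i''}$, since by Lemma~\ref{M}(a) these maps have different images of $M$. This proves (a).

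Choose $\Sigma$ to contain the ratios of the triangles just built. Require that the group $\Gamma$ it generates contains $\PSL_2(\Z)$, $\mathrm{diag}(2,1/2)$ and an element of trace $74/15$. By Lemma~\ref{factor} we may enlarge $\Sigma$ so that each of its elements is the ratio of a side of a triangle. Then every finite subset of $\Gamma$ lies in a cluster: join its elements to $1$ by chains of links, and complete each link to a triangle.

The linearizations of all the relations of $\Gamma$ in the generators $\Sigma$ follow from finitely many of them. Take a cluster $\Cc_0$ that contains $1$, $\Sigma$, and a closed chain of sides of triangles for each of these finitely many relations. Since $\Gamma$ is dense in $\PSL_2(\R)$, we can also include the pairs required in (b).

To prove (c), take a velocity that annihilates all $dD_{e,e'}$. Consider two triangles with the same ratios $\gamma=\gamma'\gamma''$. The velocities of these ratios differ by terms $\theta\gamma^\circ\gamma$, $\theta'(\gamma')^\circ\gamma'$ and $\theta''(\gamma'')^\circ\gamma''$. Differentiating the relation gives
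$$\theta\,(\gamma''\gamma')^\circ=\theta'(\gamma')^\circ+\theta''(\gamma'')^\circ .$$
As there is no common eigenvector, $I,\gamma',\gamma'',\gamma''\gamma'$ is a basis of $\Mat_2(\R)$. So $\theta=\theta'=\theta''=0$. Every triangle has a translate $(1,\gamma'',\gamma)$ in $\Cc_0$. Hence the ratio $\gamma$ of any side of a triangle has the same velocity $\dot\gamma$ as the ratio of $(1,\gamma)$. By the choice of the closed chains, the $\dot\gamma$ extend to a first order deformation of the group $\Gamma$.

We show that this deformation is a conjugation. The matrix $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is conjugate to $U^4$ in $\Gamma$, while the velocity of $\tr U^4$ is $16$ times that of $\tr U$. So $\tr U$ is stationary. The group $\PSL_2(\Z)$ has generators of orders $2$ and $3$ with product $U$, and their traces are stationary too. These three traces are local coordinates on irreducible pairs modulo conjugation~\cite{Go}. After subtracting a left multiplication, the deformation therefore vanishes on $\PSL_2(\Z)$. Any $g\in\Gamma$ conjugates a congruence subgroup into $\PSL_2(\Z)$. So the traceless matrix $g^{-1}\dot g$ commutes with that subgroup, and it vanishes.

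Thus all sides of triangles have stationary ratios, and $a^{-1}\dot a$ is constant on each cluster. This proves (c).
\end{proof}

\section{A graph that realizes the cycle}\label{s:graph}

We build a finite directed graph with a matrix on each edge. A path is identified with the product of its matrices.

The \emph{left half} has vertices $\mathsf s_0,\mathsf s_1,\mathsf m,\mathsf c$. It also has two vertices $\mathsf u_{\mathcal D},\mathsf v_{\mathcal D}$ for each of the sets $\mathcal D=\mathcal T,\mathcal X,\mathcal Y$ and $\mathcal S=\{S_1,\dots,S_4\}$. Its edges are the following.
\begin{itemize}
\item Each element of one of these sets $\mathcal D$ is an edge $\mathsf u_{\mathcal D}\to\mathsf v_{\mathcal D}$.
\item Every other element of $\Cc_i$ is an edge $\mathsf s_i\to\mathsf c$.
\item There are edges $\mathsf s_i\to\mathsf u_{\mathcal D}$ for $\mathcal D\subset\Cc_i$, $\mathsf v_{\mathcal D}\to\mathsf c$ and $\mathsf m\to\mathsf c$, all with the identity matrix.
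\end{itemize}
So each element of $\Cc_i$ is a path from $\mathsf s_i$ to $\mathsf c$. The \emph{right half} is a copy with the arrows reversed and the matrices inverted. We mark its vertices with a bar. We describe the next constructions for the left half only, and we also use their mirror images for the right half.

A \emph{line} is a matrix $x$ of trace $5/2$, realized in one of two ways. It is either the ratio $a'a^{-1}$ of a pair in a cluster, or it is $p\,a'a^{-1}p^{-1}$, where $\mathcal X=(a,a')$ and $p$ is a new edge $\mathsf v_{\mathcal X}\to\mathsf m$. A \emph{point} is a matrix $y$ of trace $74/15$, realized as $q^{-1}b^{-1}b'q$. Here $b,b'$ are the two edges $\bar{\mathsf v}_{\mathcal Y}\to\bar{\mathsf u}_{\mathcal Y}$, and $q$ is a new edge from $\mathsf c$ or $\mathsf m$ to $\bar{\mathsf v}_{\mathcal Y}$. We say accordingly that the point is at $\mathsf c$ or at $\mathsf m$.

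Any real matrices with these traces can be realized, each with its own new edge. A new edge can \emph{slide}: we may compose it with the one-parameter group through the ratio of its pair, without changing $x$ or $y$. The graph has no closed paths so far, since all edges respect the order $\mathsf s,\mathsf u,\mathsf v,\mathsf m,\mathsf c,\bar{\mathsf c},\bar{\mathsf m},\bar{\mathsf v},\bar{\mathsf u},\bar{\mathsf s}$.

We call $x$ and $y$ \emph{incident} if $\tr(y^\circ x)=0$, that is, if their axes are perpendicular. This is the incidence of a point and a line in the projective plane of traceless matrices. For diagonal $x$, the incident points are
$$y_t=\begin{pmatrix}\chi&t\\(\chi^2-1)/t&\chi\end{pmatrix},\qquad\chi=\frac{37}{15},\quad t\ne0 .$$

\begin{definition}
A \emph{floor} $(x,x',y)$ consists of two lines with the same matrix and a point incident to them. If the lines come from clusters, the point must be at $\mathsf c$. The floor is \emph{plain} if $x$ and $x'$ are the same line, realized in the same way.
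\end{definition}

The paths $bqpa$ and $b'qpa'$ have the same ends, and their ratio is conjugate to $yx$. Here $p$ is omitted for a line that comes from a cluster. Exchanging $b$ with $b'$ and using $x'$, we get a second pair of paths, with ratio conjugate to $y^{-1}x'$. The traces $\tau^+,\tau^-$ of these two ratios equal $37/6$, as in a twist of type $(4,9)$ or $(9,4)$.

\subsection*{Normalized perturbations}
We may change coordinates at each vertex by a matrix close to the identity. Changes at $\mathsf s_0,\mathsf s_1,\mathsf c$ act on the clusters by trivial motions. Using them, we bring the clusters into a fixed slice transverse to these motions. Using the other vertices, we restore the identity edges. We do the same in the right half, and we call the resulting perturbation \emph{normalized}. Let $\eps$ be the size of the perturbation of the cluster elements of both halves. Proposition~\ref{rigid}(c) gives
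\begin{equation}\label{epsD}
\eps\le C\max\|D_{e,e'}\| .
\end{equation}
For a normalized perturbation, every floor satisfies
\begin{equation}\label{sum}
\tau^++\tau^-=\tfrac12\tr y\,(\tr x+\tr x')+\tr\big(y^\circ(x-x')\big).
\end{equation}
The first term depends only on the cluster elements. For a plain floor,
\begin{equation}\label{plain}
\tau^++\tau^-=\tr x\,\tr y,\qquad\tau^+-\tau^-=2\tr(y^\circ x).
\end{equation}
Let $\Pi$ be the maximum of $|\tau^\pm-37/6|$ over all the floors in use. By~\eqref{plain}, a plain floor keeps its incidence up to an error $\Pi$.

By a \emph{covector} we mean a rational linear form in the perturbation of the cluster elements of both halves that vanishes on the trivial motions.

\begin{lemma}\label{tune}
There is $\nu$ such that for every covector $\Phi$ there is a list of $\nu$ floors with
$$\sum_{i=1}^\nu\rho^i\,d(\tau_i^++\tau_i^-)=\Phi .$$
The list consists of groups of eight consecutive floors $(x_e,x_{e'},y_{t_i})$. In each group only the rational matrix $Y=\sum\rho^iy_{t_i}^\circ$ is prescribed, and the $t_i$ vary in an analytic family in which none of them is constant.
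\end{lemma}

\begin{proof}
Use one group for each pair of links $e,e'$ with the same ratio, in each half. By~\eqref{sum}, the sum is a covector independent of the $t_i$, plus $\sum\tr(Y\,dD_{e,e'})$. By Proposition~\ref{rigid}(c) it equals $\Phi$ for suitable rational off-diagonal matrices $Y$.

To realize a given $Y$, number its group from $1$ to $8$ and put
$$t_2=-\rho t_1,\quad t_4=-\rho t_3,\quad t_6=-t_5/\rho,\quad t_8=-t_7/\rho .$$
Then $\sum\rho^it_i=(1-\rho^2)(\rho t_1+\rho^3t_3)$ and $\sum\rho^i/t_i=(1-\rho^2)(\rho^5/t_5+\rho^7/t_7)$. Both sums can be prescribed, with $t_1$ and $t_5$ left free.
\end{proof}

Call a floor \emph{mobile} if some free parameter moves its point and fixes its lines, or moves its lines and fixes its point. The floors of Lemma~\ref{tune} are mobile.

\begin{lemma}\label{pin}
For each group in Lemma~\ref{tune} there are finitely many plain floors such that, once they are in use, every small normalized perturbation changes $Y=\sum\rho^iy_i^\circ$ by $O(\eps+\Pi)$. These floors depend analytically on the $t_i$, restricted to a small open set of the family, and on further free parameters. Those with a point at $\mathsf c$ are mobile. Every such point is a point $y_t$ of a line from a cluster, with $t$ nonconstant.
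\end{lemma}

\begin{proof}
In this proof, ``approximately'' means up to $O(\eps+\Pi)$. Every incidence we mention is imposed by a plain floor. New lines end at $\mathsf m$, and new points are at $\mathsf m$ unless stated otherwise.

\emph{Step 1: three reference points.} A line from a cluster can be copied. We create a new line with the same matrix, and make both lines incident to two distinct free points at $\mathsf c$. The copy then stays approximately in place. Copy $x_e$, and also the three lines given for it by Proposition~\ref{rigid}(b). Let $\mathcal L$ be the copy of $x_e$. The projective coordinate $t^2$ identifies the available points of $\mathcal L$ with $(0,\infty)$. The other three copies meet $\mathcal L$ at distinct rational points $r_1,r_2,r_3\in(0,\infty)$. We create these points, and they stay approximately in place.

\emph{Step 2: harmonic quadruples.} Let $(a,b;c,d)$ be a harmonic quadruple of available points of $\mathcal L$. Take a free point $P_1\notin\mathcal L$ close to a fifth available point of $\mathcal L$. Take a free point $P_2$ on the line $cP_1$, very close to $P_1$. Put $P_3=aP_1\cap bP_2$ and $P_4=aP_2\cap bP_1$. Then $P_3P_4$ passes through $d$.

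The four new points are close to $P_1$, and the six new lines are close to $\mathcal L$. So they correspond to hyperbolic matrices and can be realized. This construction of the harmonic conjugate is smooth. Hence the incidences keep $(a,b;c,d)$ approximately harmonic. Each of the six lines moves with $P_1,P_2$ while $a,b,c,d$ stay fixed.

\emph{Step 3: arithmetic.} The quadruples $(a,b;\frac{a+b}2,\infty)$ and $(a,-a;1,a^2)$ are harmonic. Relations of the first kind determine rational linear combinations. Those of the second kind determine squares, and hence products. The value of $Y$ is prescribed by two polynomial equations in the $t_i$ with rational coefficients.

Let $V$ be a finite set of functions of the $t_i$ that contains $\infty,0,\pm1,r_j,t_i,t_i^2$. Include all the intermediate results needed to compute these and the two polynomials from $0,1$ and the $t_i$. Restrict the parameters so that distinct members of $V$ take distinct values. Suppose that $V$ is slightly displaced and that its harmonic quadruples stay approximately harmonic. Use the coordinate in which the displaced $0,1,\infty$ keep their values, and let $s_i$ be the displaced $t_i$. Following the computation, we find that the displaced $r_j$ and $t_i^2$ are approximately $r_j$ and $s_i^2$, and that the $s_i$ approximately solve the two equations.

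\emph{Step 4: conclusion.} Not all points of $V$ are available. So let $[a,b]\subset(0,\infty)$ be disjoint from $V$, and let $\iota$ be the M\"obius involution that fixes $a$ and $b$. Then $\iota V\subset(a,b)$. Create the points $a$, $b$ and $\iota V$ on $\mathcal L$. By Step 2, impose all the harmonic quadruples of $\iota V$. Impose also $(a,b;v,\iota v)$, where $v$ runs over the $r_j$ and the given points $y_i$.

By Step 3, some M\"obius map sends the perturbed $r_j$ approximately to $r_j$, and the perturbed $y_i$ approximately to $s_i^2$. By Step 1 this map is approximately the identity. Also $\tr y_i$ changes by $O(\eps)$. So $y_i$ is approximately $y_{s_i}$, which proves the lemma.
\end{proof}

\subsection*{Assembling the cycle}
By~\eqref{plain}, the covector $d(\tau^++\tau^-)$ of a plain floor takes one of finitely many values $\Phi_1,\dots,\Phi_r$, known in advance. Let $\ell_{\mathcal T}$ be the translation length of the ratio of $\mathcal T$ in the left half. Apply Lemma~\ref{tune} to the covectors
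$$\tfrac{35}{12}\,\rho\,\Psi,\qquad-\Phi_1,\ \dots,\ -\Phi_r,\qquad-\tfrac{35}{12}\,\rho^{\nu+1}d\ell_{\mathcal T}.$$
Apply Lemma~\ref{pin} to all the groups of these $r+2$ lists. This produces finitely many plain floors. We add four more for each pair of links $e,e'$ with the same ratio. They join each of $x_e,x_{e'}$ to two new points $y_t$, one with $t$ near a large number $\Lambda$ and one with $t$ near $1/\Lambda$. These values of $t$ are free parameters too.

Now stack floors at the levels $0,1,\dots,m-1$. Begin with the first list. Then put each plain floor, followed by the list for the corresponding $-\Phi_i$. A list that is used several times uses the same edges each time. End with the last list. This defines $m$, which does not depend on $\Lambda$. By construction, the function
\begin{equation}\label{F}
F=\frac{12}{35}\sum_{j=0}^{m-1}\rho^j\Big(\tau_j^++\tau_j^--\frac{37}3\Big)+\rho^m\Delta\ell_{\mathcal T}-\Psi
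\end{equation}
has zero differential.

We realize the cycle of height $m$ as follows. The two pairs of paths of the floor at level $j$ are the two twists of weight $\rho^j$. The edges $\mathcal T$ of the left half are the top twist, and the edges $\mathcal S$ are the shear stage.

Number the twists by $j=1,\dots,2m+1$. If twist $j$ has paths $w,w'$, let $\xi_j$ be the attracting fixed point of $w^{-1}w'$, and put $\eta_j=w\xi_j$. Choose $f_j,g_j\in\PSL_2(\R)$ with
$$f_j(\infty)=\xi_j,\qquad g_j(\infty)=\eta_j,\qquad g_j^{-1}wf_j=T,\qquad g_j^{-1}w'f_j=T' .$$
Let $H(z)=sz$, where $s$ will be large. We use $f_jH^j$ and $g_jH^j$ as charts for the input and the output of twist $j$. This does not change $T$ and $T'$. The shear stage has identity charts. Finally, add a \emph{return edge} from the last vertex of each stage to the first vertex of the next. Its matrix is the one that reads as the gluing map in these charts. Exactly one edge of the graph has negative determinant.

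\begin{proposition}\label{closing}
If $\Lambda$ is large, then every small enough normalized perturbation of the graph induces a closing perturbation of the cycle. The bound on $\Lambda$ is independent of $s$ and of the slides, and it is locally uniform in the other parameters.
\end{proposition}

\begin{proof}
The constants below do not depend on $\Lambda$, on $s$ or on the slides. By~\eqref{sum}, $F$ depends only on the cluster elements and on the sums $Y$. With the $Y$ frozen it is $O(\eps^2)$, and each $Y$ enters through $\tr(Y(x_e-x_{e'}))$. So Lemma~\ref{pin} gives
$$|F|\le C\eps(\eps+\Pi).$$

The four extra floors of $e,e'$ give $|\tr(y^\circ(x_e-x_{e'}))|\le2\Pi$ for their two points. With $D=D_{e,e'}$, this trace equals
$$t\,D_{21}+(\chi^2-1)\,D_{12}/t+o(\eps)$$
as the perturbation tends to zero. Using both values of $t$ and~\eqref{epsD}, we get $\Lambda\eps\le C\Pi$ for small perturbations.

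The function $2\operatorname{arccosh}(\tau/2)$ has derivative $12/35$ at $\tau=37/6$, and negative second derivative. Therefore, for some $c>0$,
$$\sum_j\lambda_j\,\Delta\ell_j-\Psi+C_0\eps^2\le F+C_0\eps^2-c\,\Pi^2\le\Big(\frac{C'}\Lambda-c\Big)\Pi^2 .$$
For large $\Lambda$, Proposition~\ref{crit} applies.
\end{proof}

We fix such a $\Lambda$. The free parameters, including the slides, now range over a small open box. The cycle itself does not depend on them.

\section{Failure of the dichotomy}\label{s:fail}

It remains to control the paths that leave the cycle. A \emph{forward path} is a path, possibly empty, with no return edges. There are finitely many. A \emph{long path} consists of a forward path to the output of the shear stage, a word from there to the input of the shear stage, and another forward path. The matrices of forward and long paths do not depend on $s$.

The \emph{entry points} are the images of the $\xi_j$ on the output of the shear stage under forward paths. The \emph{exit points} are the preimages of the $\eta_j$ on its input under forward paths.

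\begin{lemma}\label{generic}
The following hold for a residual set of parameters.
\begin{enumerate}
\item[(i)] The only forward or long paths that send $\xi_j$ to $\eta_j$ are the two paths of twist $j$.
\item[(ii)] No entry point lies in $K^s$, or is sent by a word to $0$ or $\infty$ on the input of a twist. No exit point lies in $K^u$, or is the image under a word of $0$ or $\infty$ on the output of a twist.
\end{enumerate}
\end{lemma}

\begin{proof}
All the points involved are analytic functions of the parameters. By Lemma~\ref{thin}, the sets to be avoided in (ii) are meagre, and they are fixed. So it suffices to show that the entry and exit points are nonconstant, and that no other path sends $\xi_j$ to $\eta_j$ for all parameters.

Only two forward paths join the vertices of the top twist, and no long path does. By symmetry, consider a twist from a floor of the left half, with paths $bqpa$ and $b'qpa'$. (Long paths matter only for twists that start at $\mathsf s_1$.) Replacing $y$ by $y^{-1}$ if needed, its ratio is conjugate to $yx$. Put $z=pa\xi_j$ and $z'=pa'\xi_j=xz$. These are fixed points of $yx$ and $xy$. Neither is fixed by $x$ or by $y$, whose axes cross.

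It follows that sliding $p$ moves $\xi_j$ and not $\eta_j$, while sliding $q$ moves $\eta_j$ and not $\xi_j$. If the floor is mobile, then $z$ and $z'$ are nonconstant. Indeed, the parameter in question conjugates the pair $(x,y)$ by translations along one of the two axes.

Suppose that a path sends $\xi_j$ to $\eta_j$ identically. By sliding, it contains $q$, and also $p$ if $p$ is present. If $p$ is present, the only other candidates are $bqpa'$ and $b'qpa$, and both would give $z=z'$.

If $p$ is absent, the floor is mobile, so $\xi_j$ is nonconstant. The path is $bqa''$ or $b'qa''$, where $a''$ ends at $\mathsf c$ and agrees at $\xi_j$ with $a$ or $a'$ respectively. Suppose that $a''$ contains a new edge. Sliding it shows that $\xi_j$ reaches it at a fixed point of the ratio of $\mathcal X$, which would make $\xi_j$ constant. So $a''$ is a constant M\"obius map, equal to $a$ or $a'$ respectively. By Proposition~\ref{rigid}(a) it is not a long path. So it is that element of the cluster, and (i) follows.

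An entry point is $S_i\xi_j$ for a twist that starts at $\mathsf s_1$. It is nonconstant, as we just saw. A path that defines an exit point goes through some $S_i$ to $\mathsf c$, and leaves $\mathsf c$ by the edge $q''$ of a point $y''$. If twist $j$ uses $q''$, the preimage of $\eta_j$ at $\mathsf c$ is $z$ or $z'$, and the floor is mobile. Otherwise this preimage moves when $q''$ slides, unless it is a fixed point of $y''$. The fixed points of $y''=y_t$ move with $t$. So the exit points are nonconstant.
\end{proof}

We fix such parameters.

\begin{proposition}\label{wander}
For large $s$ there is an open arc $Z_{\mathsf w}$ at each vertex $\mathsf w$ with the following property. For every small perturbation of the graph, every nonempty path from $\mathsf w$ to $\mathsf w'$ sends $Z_{\mathsf w}$ into the complement of $Z_{\mathsf w'}$.
\end{proposition}

\begin{proof}
After shrinking the arcs slightly, it is enough to treat normalized perturbations. These are closing, by Proposition~\ref{closing}.

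Choose a generic point $\zeta_{\mathsf w}$ at each vertex. Add its images and preimages under forward paths to the entry and exit points respectively. Then Lemma~\ref{generic}(ii) still holds. Also, no forward or long path sends a $\xi_j$ to a $\zeta_{\mathsf w}$, or a $\zeta_{\mathsf w}$ to an $\eta_j$. No nonempty one sends a $\zeta_{\mathsf w}$ to a $\zeta_{\mathsf w'}$. For the last claim, note that a closed long path is a word, and it is not the identity by Lemma~\ref{M}(a).

Let $E^+$ consist of the entry points and of $0,\infty$ on the outputs of the twists. Let $E^-$ consist of the exit points and of $0,\infty$ on the inputs of the twists. These finite sets avoid $K^s$ and $K^u$ respectively. So for some $n_0$, all words of length $n_0$ send $E^+$ into the interior of $M$, and send $M$ off $E^-$. By Lemma~\ref{M}(d) and continuity, there is $r>0$ such that for all small closing perturbations:

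\smallskip
$(*)$ If a word sends a point within $r$ of $e^+\in E^+$ to a point within $r$ of $e^-\in E^-$, then it is shorter than $2n_0$, and the unperturbed word sends $e^+$ to $e^-$.
\smallskip

\noindent In that case $e^+$ is an entry point and $e^-$ is an exit point, by Lemmas \ref{M}(b) and~\ref{generic}(ii).

Call \emph{routes} the forward paths, and the long paths whose middle word is shorter than $2n_0$. There are finitely many routes. Let $O$ be the open $r$-neighborhood of $\{0,\infty\}$. A \emph{starting set} is an arc $Z_{\mathsf w}$ around $\zeta_{\mathsf w}$, or the set $\Pp\setminus O$ on the input of a twist. Take the arcs small, then $s$ large, and then the perturbation small. We claim the following.
\begin{enumerate}
\item A route that ends on the output of a twist sends a starting set into $O$. The only exceptions are the two paths of a twist, taken from its own input to its own output.
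\item A route sends a starting set off every $Z_{\mathsf w'}$, except for the empty route on $Z_{\mathsf w'}$ itself.
\item A forward path that ends on the output of the shear stage sends a starting set to within $r$ of an entry point.
\item Consider the points on the input of the shear stage at distance at least $r$ from the exit points. A forward path sends them off every $Z_{\mathsf w'}$, and into $O$ if it ends on the output of a twist.
\end{enumerate}
Indeed, as $s\to\infty$ the chart $f_jH^j$ sends $\Pp\setminus O$ close to $\xi_j$, and the inverse of $g_{j'}H^{j'}$ sends any compact set that avoids $\eta_{j'}$ close to $0$. This proves the claims, except when a route sends $\xi_j$ to $\eta_{j'}$. In that case $j\ne j'$, by Lemma~\ref{generic}(i). In the charts the route is then $z\mapsto as^{j-j'}z+bs^{-j'}$, with fixed $a\ne0$ and $b$. On $\Pp\setminus O$ this map tends uniformly to $0$ or to $\infty$, as required.

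Now follow a point of $Z_{\mathsf w}$ along a nonempty path. Cut the path at its return edges into forward pieces. Call a piece \emph{regular} if it lies between the two return edges of one stage and is a path of that stage. The other pieces are irregular, including the first and the last. Consecutive irregular pieces are joined by a word. We show by induction that the last irregular piece ends outside the arcs $Z_{\mathsf w'}$, and that every other one ends within $r$ of $E^+$.

The first piece begins in a starting set. By $(*)$ and the induction hypothesis, so does an irregular piece that begins on the input of a twist. In both cases (1)--(3) apply.

Suppose instead that an irregular piece begins on the input of the shear stage. It is not followed by the return edge of that stage, since it would then be regular. If it begins at distance at least $r$ from the exit points, we apply (4). Otherwise, by $(*)$, the preceding word is shorter than $2n_0$ and comes from the output of the shear stage. The previous irregular piece therefore began in a starting set. That piece, the word and the present piece form a route, and (1) and (2) apply. This completes the induction.
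\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose pairwise disjoint closed arcs $J$, $J'$ and $I_{\mathsf w}$, one for each vertex. Choose $G_{\mathsf w}\in\SL_2(\R)$ that maps $\Pp\setminus Z_{\mathsf w}$ onto $I_{\mathsf w}$. An edge $\mathsf w\to\mathsf w'$ with matrix $a$ gives the component $G_{\mathsf w'}\,a\,G_{\mathsf w}^{-1}$ of $\uA$. Add a matrix of rank one, with range in the interior of $J$ and kernel in the interior of $J'$. To reach any larger $k$, add matrices of positive determinant close to this one. The added components, and their small perturbations, send $\Pp\setminus J'$ into $J$.

The thread gives a product of components that is conjugate to $W$. By Lemma~\ref{thread} its two eigenvalues coincide. So $\uA$ is not PUH, which is (1).

Let $\uB$ be close to $\uA$. By Proposition~\ref{wander}, a nonempty path from $\mathsf w$ to $\mathsf w'$ sends $\Pp\setminus I_{\mathsf w}$ into $I_{\mathsf w'}$. An arbitrary product of edge components splits into maximal paths. Each of them starts at a vertex different from the one where the previous path ended. So the product sends $J$ into some $I_{\mathsf w'}$. It follows that the whole orbit of $J$ under $\uB$ stays in the compact set $K=J\cup\bigcup_{\mathsf w}I_{\mathsf w}$. This set avoids the kernel. Hence $\|B_iv\|\ge c\|v\|$ for all $i$ and all $v$ with direction in $K$, with a uniform $c>0$. This proves (2).

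For (3) we argue with stationary measures, as in Furstenberg and Kifer~\cite{FK}. Let $p_i$ be the Bernoulli weights. The closure of the orbit of $J$ carries a stationary measure $\nu_{\uB}$, and
$$L_1(\uB)\ge\sum_ip_i\int_K\log\frac{\|B_iv\|}{\|v\|}\,d\nu_{\uB}(v).$$
As $\uB\to\uA$, the integrands and the projective maps converge uniformly on $K$. So any weak limit $\nu$ of the $\nu_{\uB}$ is stationary for $\uA$, and along the corresponding sequence the right-hand side tends to the same expression for $\uA$ and $\nu$. That expression is the mean growth rate of a vector with law $\nu$. Almost surely this vector never meets the kernel. Once the component of rank one has occurred, it grows exactly like the norm of the product. So the limit is $L_1(\uA)$, and $L_1$ is lower semicontinuous at $\uA$. It is always upper semicontinuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ell}]
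Take the edge components of $\uA$. They are not uniformly hyperbolic, because of $W$. Suppose that a nearby tuple has an elliptic product. The trace of this product is an analytic function on the connected manifold of tuples with the same determinants. It is nonconstant, since it is unbounded on diagonal tuples. So a further small perturbation makes the product conjugate to an irrational rotation. Then the orbit of $J$ meets $J'$, contrary to the previous proof.
\end{proof}

\end{document}
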